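# The Critical Mass and Minimal Temperature of p-wave Holographic Superconductors from Born-Infeld Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the fully backreacted black holes with charged vector hair that describe (2+1) dimensional p-wave holographic superconductors in Einstein-Born-Infeld and Einstein-Maxwell theory. Numerical work has suggested that the phase structure changes at a critical mass $m_c^2=0$ of the vector field, and we prove this. For $m^2\ge0$ the condensate that appears at the critical temperature $T_c$ reaches every lower positive temperature. For $-1/4<m^2<0$ hair exists at every temperature above $T_c$, and also at zero chemical potential. If in addition the charge exceeds an explicit threshold, there is no nodeless hair below a temperature $T_0>0$. We also show that $T_0$ is bounded above and below by constant multiples of $\mu\sqrt{-m^2}$ as $m^2\to0^-$.

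## 1. Introduction

In the AdS/CFT correspondence, a charged black hole that develops hair describes a superconducting phase of the boundary theory [1,2]. A p-wave order parameter may be obtained from a bulk $SU(2)$ gauge field [3] or from a massive charged vector field.

Cai, Li and Li [4] solved the backreacted vector model numerically and found two regimes. For large $m^2$ the condensate appears to persist to zero temperature. For small $m^2$ the condensate curve turns back at a temperature $T_0$, which they interpreted as a zeroth order transition. In this regime hair also appears at high temperature, a phenomenon called retrograde condensation. By extrapolating $T_0$ they estimated the dividing mass to be $m_c^2=0$. Related behaviour was found in five dimensions [5]. Chaturvedi and Sengupta [6] extended the model to Born-Infeld electrodynamics and obtained the same two regimes numerically, with detailed results for $m^2=3/4$ and $m^2=-3/16$.

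Later analytic work includes approximations to the critical temperature and conductivity of the Born-Infeld model [7], and a proof that hairy solutions of the Maxwell model have no inner horizon [8]. For scalar hair, Zheng [9] rigorously constructed branches near the bifurcation point. To our knowledge, neither the value of $m_c^2$ nor the global extent of the vector branches has been established.

In this article we address both questions. Let $q>0$ be the charge of the vector field, $\gamma\ge0$ the Born-Infeld parameter and $\mu$ the chemical potential. We take $m^2>-1/4$ and set

$$q_*^2=\tfrac34(1+3\gamma)+\tfrac12m^2(1+6\gamma).\tag{1}$$

By *hair* we mean a nonzero, source-free vector field without nodes, within the homogeneous ansatz of [4,6]. We denote by $T_c$ the temperature at which the normal phase has a nodeless static zero mode, with $T_c=0$ if there is none. We shall see that this temperature is unique, and that it is positive if $q>q_*$.

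**Theorem.**

1. *Let $m^2\ge0$. There is no hair at $\mu=0$ or at sufficiently large $T/\mu$. If $T_c>0$, the connected branch issuing from $T_c$ contains a hairy black hole at every $0<T<T_c$.*
2. *Let $m^2<0$. There is a hairy black hole at every $T>T_c$, and also at $\mu=0$.*
3. *Let $m^2<0$ and $q>q_*$. The temperatures of hairy black holes have an infimum $T_0>0$. The branch issuing from $T_c$ reaches $\mu=0$.*
4. *Let $q^2>\frac34(1+3\gamma)$. There are $c_1,c_2>0$, depending only on $q$ and $\gamma$, such that for all sufficiently small negative $m^2$,*
$$c_1\sqrt{-m^2}\le T_0/\mu\le c_2\sqrt{-m^2}.$$
*For these masses, at least two hairy black holes exist at every $T$ with $c_2\sqrt{-m^2}\,\mu<T<T_c$.*

The article is organized as follows. In Section 2 we present the bulk theory, the boundary conditions and the normal phase. In Section 3 we derive radial estimates that hold at arbitrary amplitude. In Section 4 we combine them with a parity argument, modelled on Rabinowitz's global bifurcation alternative [10], to prove the theorem. Section 5 contains our conclusions.

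## 2. The bulk $AdS_4$ Einstein-Born-Infeld theory

With unit AdS radius, the action is proportional to

$$\int d^4x\sqrt{-g}\left[R+6+\frac1\gamma\Big(1-\sqrt{1+\tfrac\gamma2F_{\mu\nu}F^{\mu\nu}}\Big)-\tfrac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}-m^2\rho^\dagger_\mu\rho^\mu\right],$$

where $\rho_{\mu\nu}=(\nabla_\mu-iqA_\mu)\rho_\nu-(\mu\leftrightarrow\nu)$. The case $\gamma=0$ is the Maxwell model of [4]. The field equations of [6], with parameters $\kappa$ and $\gamma_{\rm CS}$, correspond to $q=1/\kappa$ and $\gamma=\gamma_{\rm CS}/\kappa^2$.

### 2.1 Equations of motion

We use the proper distance $z$ from the horizon as the radial coordinate:

$$ds^2=dz^2-N^2dt^2+X^2dx^2+Y^2dy^2,\qquad \rho_\mu dx^\mu=\rho(z)\,dx,\qquad A=\phi(z)\,dt.$$

The variables of [6] are $r^2=XY$, $h=X/Y$, $f=r'^2$ and $fe^{-\chi}=N^2$, where a prime denotes $d/dz$. Define

$$a=\frac{N'}N,\quad b=\frac{X'}X,\quad c=\frac{Y'}Y,\quad H=b+c,\quad\theta=a+H,\quad V=NXY,$$

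$$u=\frac\rho X,\quad B=-\frac{\rho'}X,\quad w=\frac{q\phi}N,\quad E=\frac{\phi'}N=\frac{D}{\sqrt{1+\gamma D^2}}.$$

The electric energy density and Lagrangian are $\epsilon=(\sqrt{1+\gamma D^2}-1)/\gamma$ and $\ell=ED-\epsilon$. They satisfy $0\le\ell\le\epsilon$. The field equations are

$$\begin{aligned}a'+\theta a&=3+\tfrac12(\ell+B^2+w^2u^2),\\ b'+\theta b&=3-\tfrac12(\epsilon+B^2-w^2u^2)-m^2u^2,\\ c'+\theta c&=3-\tfrac12(\epsilon-B^2+w^2u^2),\end{aligned}\tag{2}$$

$$\begin{aligned}u'&=-B-bu,& B'&=-(a+c)B+(w^2-m^2)u,\\ w'&=-aw+qE,& D'&=-HD+2qwu^2,\end{aligned}\tag{3}$$

together with the constraint

$$aH+bc=3+\tfrac12\big[B^2-\epsilon+(w^2-m^2)u^2\big].\tag{4}$$

Three consequences will be used repeatedly:

$$H'+\theta H=6-\epsilon-m^2u^2,\tag{5}$$

$$(H/N)'=-(b^2+c^2+B^2+w^2u^2)/N,\tag{6}$$

$$\theta'\le6-\tfrac12m^2u^2-\tfrac23\theta^2.\tag{7}$$

Equation (6) is the Raychaudhuri equation. Inequality (7) follows from $\ell\le\epsilon$ and the identity

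$$\theta'+\tfrac23\theta^2+\tfrac13(a-\tfrac12H)^2+\tfrac14(b-c)^2=6-\tfrac12(\epsilon-\ell)-\tfrac12m^2u^2.$$

### 2.2 Boundary conditions

At the horizon we normalize $N'=X=Y=1$ and impose $N=\phi=0$. The free data are $u_h=u(0)\ge0$ and $D_h=D(0)\ge0$.

Each of the variables $\theta-1/z,b,c,u,B,w,D$ obeys an equation of the form $(z^nv)'=z^nF$, with $n\in\{0,1,2\}$ and $F$ analytic in these variables. The corresponding integral equations are a contraction near $z=0$. They therefore have a unique regular solution, which depends continuously on $(u_h,D_h)$. The difference of the two sides of (4), multiplied by $V^2$, is constant, so (4) holds.

We have $Va\ge1$, so $a>0$. The functions $\phi$ and $XYD$ are nonnegative and nondecreasing. There are two first integrals,

$$b-c=uB,\qquad a-c=\frac{wD}{2q}+\frac1V,\tag{8}$$

as one checks by multiplying by $V$ and differentiating. They are the Born-Infeld form of the scaling charges found in [8].

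Write $u=u_h\psi$, where $\psi(0)=1$ and $\psi$ solves the linear equations in the first line of (3). This defines $\psi$ also for $u_h=0$. While $\psi>0$ we set $p=-(X\psi)'/(X\psi)$, so that $B=pu$ and

$$p'=p^2+(2b-\theta)p+w^2-m^2=(1+u^2)p^2-ap+w^2-m^2.\tag{9}$$

Since $(NY\psi p)'=NY(w^2-m^2)\psi$, we have $p\ge0$ when $m^2\le0$.

To describe the conformal boundary, put $\xi=(a-1,b-1,c-1,u,w,D)$. The pair $(\xi,p)$ obeys an autonomous system. Its linearization in $\xi$ has eigenvalues $-6,-3,-3,-1-p,-1,-2$, with eigenvectors independent of $p$. Taking the Euclidean norm in this eigenbasis, for each $R$ there is a $\delta>0$ such that

$$|\xi|'\le-\tfrac12|\xi|\qquad\text{if }|\xi|\le\delta,\ 0\le p\le R.\tag{10}$$

In this region

$$p'=(p-\Delta_-)(p-\Delta_+)+O(|\xi|),\qquad \Delta_\pm=\tfrac12\big(1\pm\sqrt{1+4m^2}\big).$$

Hence, for small $\delta$, an orbit in the box $\mathcal B=\{|\xi|<\delta,\ \frac12<p<\Delta_++1\}$ is of one of three types.

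- **Type 0.** It stays in $\mathcal B$. Then $\xi\to0$ and $p\to\Delta_+$ exponentially.
- **Type $-$.** It leaves transversally through $p=\Delta_++1$. Then $\psi$ acquires a zero, by continuous dependence on the case $\xi=0$.
- **Type $+$.** It leaves transversally through $p=\frac12$. If $m^2\le0$ or $u_h=0$, then $\xi\to0$ and $p\to\Delta_-$. If $m^2>0$, then $p$ becomes negative.

Let $\mathcal S$ be the set of horizon data for which $\psi>0$ everywhere, $\xi\to0$ and $p\to\Delta_+$. For these data the metric is asymptotically $AdS_4$ and $\rho\sim r^{-\Delta_+}$, which is the source-free condition. The hairy black holes are the points of $\mathcal S$ with $u_h>0$.

The surface gravity is one, so the scale invariant parameter is

$$\nu=\phi(\infty)=\frac{\mu}{2\pi T}.$$

It vanishes exactly when $D_h=0$. We call such points of $\mathcal S$ *neutral*.

In the region (10) we have $(ND)'\le-\frac12ND+2q^2u^2\phi$ and $\phi'\le ND$. Therefore $(\phi+2ND)'\le4q^2u^2\phi$, where $u$ decays exponentially. On orbits that remain in this region from $z=Z$ onwards, $\phi$ thus converges uniformly in the data at $Z$, and

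$$\nu\le CN(Z).\tag{11}$$

Throughout, $C$ denotes positive constants that may depend on $q$, $\gamma$ and a bound for $|m^2|$, but never on the horizon data.

### 2.3 The normal phase

For $u_h=0$ and $\epsilon(D_h)<6$ the solution is the Born-Infeld black hole

$$X=Y=r,\qquad D=\frac{D_h}{r^2},\qquad rf=\int_1^r r^2\big(3-\tfrac12\epsilon\big)dr,\qquad w^2=\frac{q^2}{f}\Big(\int_1^rE\,dr\Big)^2.$$

As $D_h$ increases, $f$ decreases and $w^2$ increases at each $r>1$. The parameter $\nu=4(6-\epsilon(D_h))^{-1}\int_1^\infty E\,dr$ increases from $0$ to $\infty$.

Assign the sign $-$ if $\psi$ has a zero, and the sign $+$ if $\psi>0$ and $p\to\Delta_-$. Both conditions are open, and the remaining points belong to $\mathcal S$. At $D_h=0$ one has $a>1$, so (9) keeps $p$ below $\frac12$ and the sign is $+$.

The function $\Psi=\sqrt f\,p$ satisfies $d\Psi/dr=\Psi^2/f+w^2-m^2$ and $\Psi(1)=0$. For two charges $D_{h,1}<D_{h,2}$ this gives

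$$\frac{d}{dr}(\Psi_2-\Psi_1)>\frac{\Psi_1+\Psi_2}{f_1}(\Psi_2-\Psi_1),$$

so $\Psi_2>\Psi_1$. The ratios $\Psi_i/r$ cannot both tend to $\Delta_+$, since $2\Delta_+>1$ would then force the difference to grow faster than $r$.

Consequently $\mathcal S$ has at most one point with $u_h=0$. We call it the *zero mode*, and denote its value of $\nu$ by $\nu_c=\mu/2\pi T_c$. The sign is $+$ for $\nu<\nu_c$ and $-$ for $\nu>\nu_c$. If there is no zero mode, we put $\nu_c=\infty$. The same comparison shows that lowering $m^2$ does not lower $T_c$.

For $u_h=0$ and $\epsilon(D_h)=6$ one has $H\equiv0$. The solution then tends to $AdS_2\times\mathbb R^2$, with

$$a_*^2=\frac{6(1+3\gamma)}{1+6\gamma},\qquad w_*^2=\frac{2q^2}{1+6\gamma}.\tag{12}$$

The condition $q>q_*$ is equivalent to $4(w_*^2-m^2)>a_*^2$, the familiar violation of the $AdS_2$ Breitenlohner-Freedman bound. It forces $p$ to blow up. Thus $\psi$ has a zero for this value of $D_h$ and for nearby values, and $T_c>0$.

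## 3. Radial estimates

We call a horizon solution *admissible* if $H\ge0$ and $\psi>0$ on its maximal interval of existence. By (6), every point of $\mathcal S$ is admissible. It also satisfies

$$\epsilon(D_h)+m^2u_h^2<6,\tag{13}$$

because $H/N=\frac12(6-\epsilon-m^2u^2)$ at the horizon. Wherever $p\ge0$, (8) gives

$$b=\tfrac12(H+uB)\ge\tfrac12uB\ge0,\tag{14}$$

so $u$ is nonincreasing there.

### 3.1 Estimates for general mass

Admissible solutions exist for all $z$. To see this, note that $-m^2u^2$ is bounded above, so (7) bounds $\theta$, $a$ and $H$ on any finite interval away from the horizon. Then (6) bounds $\int(b^2+c^2+B^2)$. Equations (3) now bound $u$, $(w,D)$ and $B$ in turn, and (8) bounds $b$ and $c$.

If $-m^2u_h^2\le1$, then (5), (2) and $N'\ge1/XY$ also give

$$H\le\sqrt7,\qquad a\ge\tfrac12,\qquad N\ge e^{z/2}/C\quad(z\ge1).\tag{15}$$

**Lemma 1.** *Suppose an admissible solution has $p\ge0$ on $[z_0,\infty)$ and $-m^2u(z_0)^2\le A$. For $s>0$ and $z\ge z_0+s$,*

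$$\frac1C\le a\le\theta\le C,\quad p\le C,\quad(w+D)(1+u^2)\le C,\quad\int_z^{z+1}(b^2+c^2+B^2)\le C,$$

*where $C$ may also depend on $A$ and $s$.*

*Proof.* Inequality (7) gives $\theta\le C$ beyond $z_0+s/2$. Then $a'\ge3-Ca$ gives the lower bound on $a$. Integrating (6), in the form $H'=aH-b^2-c^2-B^2-w^2u^2$, gives the integral bound.

Integrating (5) gives $\int_z^{z+1}\epsilon\le C$. Since $D'\ge-CD$, it follows that $D\le C$.

Next, $p'\ge p^2-Cp+w^2-m^2$. As $p$ never blows up, $p\le C$ and $\int_z^{z+1}w^2\le C$. Since $w'\ge-Cw$, we obtain $w\le C$.

The equation for $D$ gives $\int_z^{z+1}wu^2\le C$. Also $|(\ln(1+u^2))'|\le B+2b$, so $1+u^2$ changes by a bounded factor on unit intervals. Hence $w(1+u^2)\le C$.

Finally, the equation for $w$ gives $\int_z^{z+1}E\le C/(1+u(z)^2)$. As $D\le CE$ and $D'\ge-CD$, the same bound holds for $D(z)$. ∎

**Lemma 2.** *Consider a bounded forward orbit $(\xi,p)$ that satisfies (4) and $b-c=pu^2$, with $H,u,p,w,D\ge0$ and $a\ge1/C$. If $q>q_*$, or if $w\to0$, then $\xi\to0$.*

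*Proof.* The monotone function $u$ is constant on the $\omega$-limit set $\Omega$. Suppose this constant is positive. Then $p=b=c=0$ on $\Omega$, and (9) gives $w^2=m^2$. Since $D'=2qwu^2$ and $D$ is bounded, $w=m=0$, and then $D=0$. This contradicts (5).

Thus $u=0$ on $\Omega$, where $b=c$ and $H'=aH-\frac12H^2$.

Suppose $H>0$ at some point of $\Omega$. Then $H$ stays away from zero along the orbit of that point. Equations (3) and (2) give successively $D\to0$, $w\to0$ and $a-c\to0$, and (4) gives $c\to1$. So $\Omega$ contains a point with $\xi=0$, and (10) proves the claim.

Otherwise $H\equiv0$ on $\Omega$. Then $\epsilon=6$ there, and $(a,w)\to(a_*,w_*)$ along each orbit in $\Omega$. This is impossible if $w\to0$. It is also impossible if $q>q_*$, since $p$ would be unbounded. ∎

### 3.2 Estimates for $m^2\le0$

Put $m^2=-M^2$ with $0\le M<\frac12$, and let $\lambda^2=6+M^2u_h^2$. When $M>0$, (13) does not restrict $u_h$. The next lemma supplies the missing control.

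**Lemma 3.** *Every admissible solution has the following properties.*

*(a) $u_h^2\le X^2(2+u^2)$ everywhere, $X\le2$ for $z\le z_*=1/(C\lambda)$, and $Mu\le C/z$ for $z\le3$.*

*(b) $HN^3\le C$ at $z=3$.*

*(c) If $M>0$, then $u_h\le\exp\big(CM^{-2}\ln(1/M)\big)$.*

*Proof.* By (14), $X$ and $2X^2+\rho^2$ are nondecreasing, while $\rho$ is nonincreasing. This proves the first inequality in (a), and gives $u_h-\rho\le\sqrt2X$. Moreover $-u'\ge B(1+\frac12u^2)$, so

$$\int_0^\infty B\,dz\le\pi/\sqrt2.\tag{16}$$

Introduce $W=NY$, $\Phi=WB$ and $\tau=\int_0^zdz/X$. Then

$$d\Phi/d\tau=W(w^2+M^2)\rho\ge0,\qquad VB^2=-\Phi\rho'.$$

Define $I$ by $I(0)=0$ and $VI'=\int_0^zV(6+B^2)$. Since $V$ and $\Phi$ are nondecreasing,

$$I'\le6z+\Phi\,(u_h-\rho)/V\le6z+\sqrt2B.$$

Therefore $0\le I\le3z^2+\pi$. The third equation in (2) gives $c\le I'/2$.

Let $\hat W=We^{-I}$. Adding the first and third equations in (2), we find

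$$\frac{d\hat W}{d\tau}=e^{-I}\Big[1-\tfrac12\int_0^zV(\epsilon-\ell)\Big].$$

The right side is nonincreasing while it is positive, and it cannot become positive again. Hence $\hat W/\tau$ is nonincreasing and at most one. In particular $\Phi\ge\frac12M^2\rho\hat W\tau$. Using also $\tau B=\Phi e^{-I}\tau/\hat W$, we obtain for $z\le3$

$$W\le C\tau,\qquad B\ge\frac{M^2\rho\tau}{C},\qquad(\tau B)(\tilde z)\le C(\tau B)(z)\quad(\tilde z\le z).\tag{17}$$

*Proof of (a).* We may assume $u_h>0$. Since $\tau\ge z/X$, we have $(u^{-2})'\ge B/u\ge M^2z/C$. This gives $Mu\le C/z$.

By (6), $\int_0^zb^2/N\le\lambda^2/2$. Since $XY\ge1$, we also have $N\le WX\le CzX$. The Cauchy-Schwarz inequality then gives $(\ln X)^2\le C\lambda^2z^2X$. By continuity, $X\le2$ up to $z_*=1/(C\lambda)$, and we may take $z_*\le1$.

*Proof of (b).* We have $b^2+c^2+4cH=(b+2c)^2+c^2\ge0$. So (6) shows that $H/(NY^4)$ is nonincreasing, and

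$$HN^3\le\tfrac12\lambda^2W^4\le C\lambda^2\tau^4.$$

This is bounded if $Mu_h\le1$. If $Mu_h\ge1$, then $Mu_h\ge\lambda/\sqrt7$, and (a) gives

$$Mu_h\tau(3)\le\int_0^3\min(\lambda,C/z)\,dz\le C\ln\lambda.$$

Then $\lambda^2\tau(3)^4\le C\lambda^{-2}(\ln\lambda)^4\le C$.

*Proof of (c).* We may assume $Mu_h\ge1$. Put $\sigma=u_h\tau$. By (a),

$$u\le\sigma'\le\sqrt{2+u^2},\qquad\sigma(z_*)\ge1/(CM).$$

By (16) there is a $z_1\in[2,3]$ with $B(z_1)\le\pi$. By (17), $\sigma B\le C\sigma(z_1)$ on $[0,z_1]$.

Let $z_2$ be the largest $z\le z_1$ with $u\ge1$. At $z_2$ we have $\rho\ge u_h/\sqrt3$, so (17) gives

$$M^2\sigma(z_2)^2\le C\sigma(z_1)\le C\big(\sigma(z_2)+6\big).$$

Thus $\sigma(z_1)\le C/M^2$. Now $b=c+uB\le\frac12I'+B\sigma'$. Integrating from $z_*$ to $z_1$ yields

$$\ln X(z_1)\le C+C\sigma(z_1)\ln\frac{\sigma(z_1)}{\sigma(z_*)}\le CM^{-2}\ln(1/M).$$

Finally, (a) gives $u_h\le CX(z_1)/M$. ∎

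**Lemma 4.** *A point of $\mathcal S$ with $M^2(1+u_h^2)\le1/36$ has $\nu>0$ and $u_h\le C(1+\nu)$.*

*Proof.* The bounds (15) apply. Lemma 3(a) and Lemma 1, with $z_0=0$ and $s=z_*\ge1/C$, give $X(1)\le C$. Hence $1+u_h^2\le C(1+u(1)^2)$.

Lemma 1 gives $(w+D)(1+u^2)\le C$ for $z\ge1$. For $z\le1$, monotonicity of $XYD$ gives $D\le C/(1+u_h^2)$, and we have $w\le q\int_0^zD$. Thus $w(1+u^2)\le C$ everywhere.

The function $j=(1+u^2)p$ starts at zero and tends to $\Delta_+>\frac12$. By (9),

$$j'\le j^2-\tfrac12j+Cw+\tfrac1{36}.$$

At the first point $z_1$ where $j=\frac14$, we must therefore have $w\ge1/C$. It follows that $u(z_1)\le C$, and so

$$\nu\ge N(z_1)/C>0,\qquad u_h\le CX(z_1).$$

If $z_1\le1$ we are done. Otherwise it suffices to prove that $X\le CN$ for $z\ge1$.

By (2), $d=b-a$ satisfies $d'+\theta d\le M^2u^2\le X^{-2}$. Since $\theta\ge\frac12$, this gives $d\le2$. On any interval in $[1,\infty)$ where $X\ge N$, (15) gives $X^{-2}\le Ce^{-z}$, so the integral of $\max(d,0)$ over that interval is at most $C$. A maximal such interval begins either where $X=N$ or at $z=1$, where $X\le CN$. As $d=(\ln(X/N))'$, the claim follows. ∎

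## 4. Normal and superconducting phases of the boundary theory

We first establish two properties of $\mathcal S$ that hold for every $m^2>-1/4$.

**Proposition 5.** *For each $\Lambda$, the set $\mathcal S_\Lambda=\{\nu\le\Lambda\}\subset\mathcal S$ is compact, and $\nu$ is continuous on it. There is a $Z$ such that all its orbits lie in $\mathcal B$ for $z\ge Z$.*

*Proof.* The amplitude $u_h$ is bounded by (13) if $m^2>0$, by Lemma 4 if $m^2=0$, and by Lemma 3(c) if $m^2<0$. Then (13) bounds $D_h$.

There is a $z_0$ such that $p\ge0$ for $z\ge z_0$ throughout $\mathcal S_\Lambda$. For $m^2\le0$ this is automatic. For $m^2>0$, (15) lets us choose $z_0$ so that $w^2<m^2$ for $z\ge z_0$. By (9), a negative value of $p$ would then persist, contradicting $p\to\Delta_+$.

Consider a limit of data in $\mathcal S_\Lambda$. Its solution has $H\ge0$ and $\psi\ge0$. Zeros of $\psi$ are simple, so the solution is admissible. It also has $\phi\le\Lambda$, and $p\ge0$ for $z\ge z_0$.

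By Lemma 1 its orbit is bounded and $N\to\infty$, so $w\to0$. Lemma 2 gives $\xi\to0$, and therefore $p\to\Delta_\pm$. The limit $\Delta_-$ requires $m^2\le0$. In that case the approximating solutions would reach $|\xi|<\delta$, $p<\frac12$, and would also tend to $\Delta_-$. So the limit belongs to $\mathcal S_\Lambda$.

Each orbit of $\mathcal S_\Lambda$ lies in $\mathcal B$ at some $Z\ge z_0$, and so do nearby orbits of $\mathcal S_\Lambda$. These cannot be of type $+$ or $-$, so they remain in $\mathcal B$. Compactness gives a uniform $Z$, and the uniform convergence of $\phi$ gives continuity of $\nu$. ∎

We now regard $\mathcal S$ as a set of triples $(u_h,D_h,\nu)$. It is locally compact, and $\nu$ is a proper function on it. The *branch* $\mathcal C$ is the connected component of the zero mode.

For $m^2<0$ we also need the axis $D_h=0$. There $w=0$, and $H>0$ by (5). Either $\psi$ has a zero, or Lemmas 1 and 2 give $\xi\to0$ and $p\to\Delta_\pm$. Hence every point of this axis outside $\mathcal S$ has a locally constant sign, defined as in Section 2.3. The sign is $+$ at $u_h=0$. By Lemma 3(c) it is $-$ for large $u_h$. In particular, **neutral hairy solutions exist for every $-1/4<m^2<0$.**

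**Proposition 6.** *Let $K$ be a compact open subset of $\mathcal S$.*

*(a) If $K$ contains the zero mode, it contains a neutral point.*

*(b) If $m^2<0$ and $K$ contains all neutral points, then the zero mode exists and lies in $K$.*

*Proof.* Choose $Z$ for $K$ from Proposition 5. Let $\mathcal U$ be the set of data for which $\psi>0$ on $[0,Z]$ and the orbit lies in $\mathcal B$ at $Z$. This set is open in the quadrant $u_h,D_h\ge0$.

Classify its points by their type after $Z$. The points of type 0 belong to $\mathcal S$, and $\nu$ is continuous on them. So $K$ is open among these points, and after shrinking $\mathcal U$ we may assume that they form exactly $K$. On $\mathcal U\setminus K$ the type is a locally constant sign, which agrees with the signs already defined on the axes.

Take a smooth function $g$, compactly supported in $\mathcal U$, that equals one on $K$ and vanishes near the origin. If $K$ has no neutral point, let $g$ also vanish near the axis $D_h=0$. By Sard's theorem there is a regular value $g_0\in(0,1)$ of $g$ and of its restrictions to the axes.

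The level set $g=g_0$ consists of finitely many closed curves and arcs, and the arcs end on the axes. The sign is constant along each arc. Therefore the product of the signs at all endpoints is $+1$.

On each axis, these endpoints bound the finitely many intervals on which $g\ge g_0$. The axis $u_h=0$ contributes $-1$ exactly when $K$ contains the zero mode. The axis $D_h=0$ contributes $+1$ if $K$ has no neutral point. Under the hypothesis of (b) it contributes $-1$, since all changes of sign then occur inside these intervals. Both assertions follow. ∎

In a locally compact Hausdorff space, a compact connected component has a basis of compact open neighbourhoods (the Šura-Bura lemma). The neutral points form a closed set, so Proposition 6(a) gives the alternative

$$\text{$\nu$ is unbounded on $\mathcal C$, or $\mathcal C$ contains a neutral point.}\tag{18}$$

### 4.1 $m^2\ge0$

If $w=0$, then $(NY\psi p)'\le0$ and $p\le0$. Thus there are no neutral points. By Proposition 5, $\nu$ has a positive lower bound on $\mathcal S$, which excludes hair at high temperature.

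If $T_c>0$, then (18) shows that $\nu$ takes every value above $\nu_c$ on the connected set $\mathcal C$. These points have $u_h>0$, because the zero mode is unique. This proves part 1.

### 4.2 $m^2<0$

Suppose that some $\nu_0\in(0,\nu_c)$ is not attained on $\mathcal S$. Then $\{\nu<\nu_0\}$ is compact and open. It contains all neutral points but no zero mode, contradicting Proposition 6(b). Together with the neutral solutions found above, this proves part 2.

Now let $q>q_*$. We claim that every point of $\mathcal S$ satisfies

$$\nu\le C/M.\tag{19}$$

Here $C$ is uniform for $m^2$ in any compact subset of $(-\frac14,0]$ on which $q>q_*$.

By Lemma 3(a), $Mu(1)\le C$. So Lemma 1 holds uniformly for $z\ge2$. In particular, there is a constant $u_0\ge1$ such that $\epsilon\le1$ wherever $z\ge2$ and $u\ge u_0$.

Once $z\ge2$ and $u\le u_0$, the orbit satisfies the hypotheses of Lemma 2 with fixed bounds. Consider all triples $(\xi,p,m^2)$, with $m^2$ in the chosen compact set, whose forward orbits satisfy these hypotheses with these bounds. They form a compact set $\mathcal K$, since all the conditions are closed.

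Every orbit in $\mathcal K$ tends to $\xi=0$. By (6) it therefore has $H>0$. By compactness it enters $|\xi|<\delta$ within a uniformly bounded distance. Using (11), we conclude that

$$H(z)\ge1/C,\qquad\nu\le CN(z)\qquad\text{whenever }z\ge2,\ u(z)\le u_0.\tag{20}$$

If instead $z\ge3$ and $u(z)\ge u_0$, then (5) gives $H'\ge5-CH$ on $[z-1,z]$. Thus $H\ge1/C$ for all $z\ge3$, and Lemma 3(b) gives $N(3)\le C$.

If $u(3)\le u_0$, then (19) follows from (20). Otherwise $u$ decays exponentially for $z\ge3$, at a rate at least $b\ge H/2$, and it reaches $u_0$ at some point $z_1$. On $[3,z_1]$, (8) and Lemma 1 give

$$(\ln Nu)'=a-b-p\le a-c\le\frac C{u^2}+\frac1V.$$

The right side has uniformly bounded integral. For the first term, this follows from the exponential decay of $u$ down to $u_0$. For the second, $1/V(3)\le\int_2^3(a-c)\le C$, and $V$ grows exponentially. Therefore

$$N(z_1)\le CN(3)u(3)\le C/M,$$

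and (20) proves (19).

By (19) there is no hair below $T=M\mu/C$. By (18) the branch $\mathcal C$ contains a neutral point. This proves part 3.

For the mass $m^2=-3/16$ studied in [6], the condition $q>q_*$ reads

$$\tfrac{21}{32}\kappa^2+\tfrac{27}{16}\gamma_{\rm CS}<1.$$

It holds throughout the range $\kappa\le1.1$, $\gamma_{\rm CS}\le0.1$ of the condensate curves shown there.

### 4.3 The limit $m^2\to0^-$

Let $q^2>\frac34(1+3\gamma)$. Then $q>q_*$ for all $m^2\le0$. So (19) is uniform as $M\to0$, and gives $T_0/\mu\ge c_1M$.

For the upper bound take $M\le1/10$, and put $u_1=1/(10M)$. Lemma 4 applies to every point of $\mathcal S$ with $u_h\le u_1$. It shows that all neutral points have $u_h>u_1$. For small $M$, it also shows that all points with $u_h=u_1$ have

$$\nu\ge\nu_1:=\frac1{2\pi c_2M},$$

where $c_2$ is independent of $M$. The branch $\mathcal C$ joins the zero mode to a neutral point, so it crosses $u_h=u_1$. Hence $T_0/\mu\le c_2M$.

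Finally let $\nu_c<\nu_0<\nu_1$. This range is nonempty for small $M$, because $T_c$ is at least its positive value at $m^2=0$. Suppose $\mathcal C$ had no point with $\nu=\nu_0$ and $u_h<u_1$. Then

$$\mathcal C\cap\{\nu<\nu_0,\ u_h<u_1\}$$

would be open and closed in $\mathcal C$. It would contain the zero mode and no neutral point, which is impossible. The same argument, starting from the neutral point, gives a second solution with $\nu=\nu_0$ and $u_h>u_1$. This proves part 4. ∎

## 5. Summary and Conclusions

We have shown that the critical mass of the backreacted p-wave model is exactly $m_c^2=0$, for every Born-Infeld parameter and every charge with $q^2>\frac34(1+3\gamma)$. At and above this mass, the condensate reaches all positive temperatures below $T_c$. Below it, the condensate has a minimal temperature and the branch continues to a neutral hairy black hole. The dividing value coincides with the unitarity bound $\Delta_++1=2$ for the dual vector operator. The existence of retrograde hair for $m^2<0$ requires no condition on the charge.

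The theorem also gives the rate at which the minimal temperature vanishes, namely $T_0\asymp\mu\sqrt{-m^2}$. For $q=2$ and $\gamma=0$, the numerical values reported in [4] are $T_0\simeq0.0597\mu$ at $m^2=-3/16$ and $T_0\simeq0.00429\mu$ at $m^2=-399/160000$. These correspond to $T_0/(\mu\sqrt{-m^2})\simeq0.14$ and $0.086$, while $m^2$ changes by a factor of about 75.

Our results concern the existence of homogeneous nodeless solutions. We have not compared free energies, so the orders of the transitions reported in [4,6] still rest on numerical evidence. It would be interesting to determine whether $T_0/(\mu\sqrt{-m^2})$ has a limit. For $m^2<0$, it also remains to describe the low temperature region when $T_c>0$ but $q\le q_*$.

## References

[1] S. S. Gubser, *Breaking an Abelian gauge symmetry near a black hole horizon*, Phys. Rev. D 78 (2008) 065034.

[2] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, *Holographic superconductors*, JHEP 12 (2008) 015.

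[3] S. S. Gubser and S. S. Pufu, *The gravity dual of a p-wave superconductor*, JHEP 11 (2008) 033.

[4] R.-G. Cai, L. Li and L.-F. Li, *A holographic p-wave superconductor model*, JHEP 01 (2014) 032, arXiv:1309.4877.

[5] R.-G. Cai, L. Li, L.-F. Li and R.-Q. Yang, *Towards complete phase diagrams of a holographic p-wave superconductor model*, arXiv:1401.3974.

[6] P. Chaturvedi and G. Sengupta, *p-wave holographic superconductors from Born-Infeld black holes*, arXiv:1501.06998.

[7] A. Srivastav, D. Ghorai and S. Gangopadhyay, *p-wave holographic superconductors with massive vector condensate in Born-Infeld electrodynamics*, arXiv:1911.08786.

[8] R.-G. Cai, C. Ge, L. Li and R.-Q. Yang, *Inside anisotropic black hole with vector hair*, arXiv:2112.04206.

[9] W. Zheng, *Asymptotically Anti-de Sitter spherically symmetric hairy black holes*, arXiv:2410.04758.

[10] P. H. Rabinowitz, *Some global results for nonlinear eigenvalue problems*, J. Funct. Anal. 7 (1971) 487.
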